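# Short proofs of the Brasche–Ožanová convergence theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brasche and Ožanová proved two norm resolvent limits for the operators $-\Delta+\varepsilon^2\Delta^2+\mu$, where $\mu$ is a signed measure. One is under weak convergence of $\mu$, and the other is as $\varepsilon\downarrow0$. We prove the first with one Cauchy–Schwarz estimate and dominated convergence, and the second with one choice of test function. Both are obtained in full generality, including the error estimates. The only operator theory needed is the representation theorem that defines the operators.

## 1. The theorems

The inner product $(\cdot,\cdot)$ of $L^2(\mathbb R^d)$ is antilinear in its first argument, and $\hat u$ is the unitary Fourier transform of $u$. For a finite measure $\nu$, we write $\|\nu\|$ for the total variation and put $\hat\nu(k)=\int e^{-ik\cdot x}\,d\nu(x)$. For $\varepsilon,\alpha\ge0$ set

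$$
w(p)=\varepsilon^2|p|^4+|p|^2+\alpha,\qquad
E_{\varepsilon,\alpha}(u,v)=\int w\,\overline{\hat u}\,\hat v\,dp,\qquad
\|u\|_{\varepsilon,\alpha}^2=E_{\varepsilon,\alpha}(u,u).
$$

The form domain is $H^2(\mathbb R^d)$ if $\varepsilon>0$ and $H^1(\mathbb R^d)$ if $\varepsilon=0$.

For a real Radon measure $\mu$, put $\mu(u,v)=\int\bar uv\,d\mu$. Let $H_\varepsilon^\mu=-\Delta+\varepsilon^2\Delta^2+\mu$ be the self-adjoint operator of the form $E_{\varepsilon,0}+\mu$, and let
$$R_\varepsilon^\mu=(H_\varepsilon^\mu+\alpha)^{-1}.$$
The proofs will also show that these operators exist. As in [1], there are two settings.

**Finite measures.** Let $d\le3$ and $\varepsilon,\alpha>0$, so that $1/w\in L^1$. For $u\in H^2$, the function $\hat u=w^{-1/2}\cdot w^{1/2}\hat u$ is then integrable. We use the continuous version of $u$ given by Fourier inversion. Define

$$
\kappa=\frac1{(2\pi)^d}\int\frac{dp}{w(p)},\qquad
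D(\nu)=\frac1{(2\pi)^d}\left(\iint\frac{|\hat\nu(p-q)|^2}{w(p)\,w(q)}\,dp\,dq\right)^{1/2}.
$$

Both depend on $\varepsilon$ and $\alpha$. By dominated convergence, $\kappa\to0$ as $\alpha\to\infty$.

**Theorem A.** *Let $d\le3$ and $\varepsilon>0$. Let $m,\mu_1,\mu_2,\dots$ be real Radon measures of total variation at most $M<\infty$. Suppose that $\mu_n\to m$ weakly (against bounded continuous functions), or merely that $\hat\mu_n\to\hat m$ almost everywhere. Then $H_\varepsilon^{\mu_n}\to H_\varepsilon^m$ in the norm resolvent sense. More precisely, if $\alpha$ is so large that $\kappa M\le\frac12$, then*

$$
\|R_\varepsilon^{\mu_n}-R_\varepsilon^m\|\le\frac4\alpha\,D(\mu_n-m)\longrightarrow0 .
$$

**Infinitesimally form-bounded measures.** Now let $d$ be arbitrary. Let $m$ be a real Radon measure, not necessarily finite, such that

$$
\eta(\beta):=\sup_{0\ne\varphi\in C_c^\infty}\frac{\int|\varphi|^2\,d|m|}{\|\nabla\varphi\|^2+\beta\|\varphi\|^2}\longrightarrow0
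\qquad(\beta\to\infty).\tag{H}
$$

This is exactly the hypothesis of [1, Section III], and it includes the Kato class. The identity map on $C_c^\infty$ extends to a bounded map $H^1\to L^2(|m|)$, which defines $m(u,v)$ for $u,v\in H^1$. When both settings apply, the two definitions agree on $H^2$ by the density of $C_c^\infty$.

**Theorem B.** *Under* (H), *$H_\varepsilon^m\to H_0^m=-\Delta+m$ in the norm resolvent sense as $\varepsilon\downarrow0$. More precisely, if $\alpha>0$ and $\eta(\alpha)\le\frac12$, then for every $\varepsilon>0$*

$$
\|R_\varepsilon^m-R_0^m\|\le2\varepsilon^2+\frac4\alpha\,\eta(\varepsilon^{-2}).
$$

Theorems A and B contain Theorems 3 and 6 of [1]. Section 6 checks that they also imply the error estimates of [1, Remarks 4 and 7]. Numbering and comparisons refer to the arXiv version of [1]; I have not seen the journal version.

## 2. Earlier proofs, and what is new

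**Theorem A.** The proof in [1] uses a Krein formula, three operator bounds, a Neumann series, Green-kernel estimates, and weak convergence of the product measures $(\mu_n-m)\otimes(\mu_n-m)$.

A shorter method is known for $-d^2/dx^2+\mu$ on the line. It is due to Brasche, Figari and Teta [2] and was made quantitative by Brasche and Fulsche [3, Sections 3 and 5]. It rests on the estimate
$$|\nu(u,u)|\le C\|\nu\|_{H^{-1}}\|u\|_{H^1}^2,$$
which is the dual form of the fact that $H^1(\mathbb R)$ is an algebra. The multiplier method of Neiman-zade and Shkalikov [4] is of the same kind. Adapting this argument to $H^2(\mathbb R^d)$ gives the simplest previously available route to Theorem A that I know. The table compares it with ours.

| Task | Method of [2, 3], adapted to $H^2$ | This paper |
|---|---|---|
| Uniform lower bound | Sobolev inequality with a small constant | Cauchy–Schwarz estimate (4) |
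| Bound on the form of $\mu_n-m$ | Product theorem in $H^2$, then duality with $H^{-2}$ | The same estimate (4) |
| Passage to the limit | Dominated convergence | Dominated convergence |
| From forms to resolvents | Form-convergence theorem | The identity behind that theorem, used directly |

The idea of comparing forms through $\hat\mu_n-\hat m$ comes from [2]. Estimate (4) is a Hilbert–Schmidt bound, a device familiar from Rollnik potentials [5]. The simplification is that this one estimate does both analytic tasks, so the product theorem is not needed. The proof even works for operators whose form domain is not an algebra (see the remark in Section 4).

**Theorem B.** Monotone convergence of forms gives only strong resolvent convergence. The one proof of Theorem B that I know is that of [1]. It imports a second Krein formula, involving operators on $L^2(|m|)$. It then splits $1/w$ into partial fractions with three $\varepsilon$-dependent parameters and proves convergence of each factor of the formula separately.

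We replace this argument by the two identities in (7). The idea is to move $\alpha$ into the potential, because the remaining operator factors as $-\Delta(1-\varepsilon^2\Delta)$. This factorization corresponds to the case $\alpha=0$ of the partial fractions in [1]. Smoothing by a resolvent, and testing one equation against the solution of another, are classical devices. For general singular perturbation theory see Greenlee [6]. To my knowledge the resulting proof is new.

**By-products.** The proofs give numerical constants, the weaker hypothesis in Theorem A, and an estimate for taking both limits at once with $\alpha$ fixed (Corollary C).

## 3. The weak equation

We use the representation theorem [7, Theorems VI.2.1 and VI.2.6]. A densely defined closed symmetric form $a\ge c>0$ determines a self-adjoint operator $A\ge c$. The vector $u=A^{-1}f$ is the unique element of the form domain such that $a(\varphi,u)=(\varphi,f)$ for all $\varphi$ in that domain.

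Fix $\varepsilon\ge0$ and $\alpha>0$. Call $\mu$ *small* if

$$
|\mu(\varphi,\varphi)|\le\tfrac12\|\varphi\|_{\varepsilon,\alpha}^2\quad\text{for all $\varphi$ in the form domain.}\tag{1}
$$

In that case $E_{\varepsilon,\alpha}+\mu$ lies between $\frac12E_{\varepsilon,\alpha}$ and $\frac32E_{\varepsilon,\alpha}$, so it is closed and at least $\alpha/2$. Hence $H_\varepsilon^\mu$ and $R_\varepsilon^\mu$ exist, and $u=R_\varepsilon^\mu f$ solves

$$
E_{\varepsilon,\alpha}(\varphi,u)+\mu(\varphi,u)=(\varphi,f)\quad\text{for all $\varphi$ in the form domain.}\tag{2}
$$

Taking $\varphi=u$ gives $\alpha\|u\|^2\le\|u\|_{\varepsilon,\alpha}^2\le2(u,f)$. Therefore

$$
\|u\|_{\varepsilon,\alpha}\le\frac2{\sqrt\alpha}\|f\|,\qquad\|f-\alpha u\|\le\|f\|.\tag{3}
$$

The first bound follows from $(u,f)\le\alpha^{-1/2}\|u\|_{\varepsilon,\alpha}\|f\|$, and the second from expanding the square.

## 4. Proof of Theorem A

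Let $\nu$ be a finite measure and $u,v\in H^2$. Since $\hat u,\hat v\in L^1$, Fourier inversion and Fubini's theorem give

$$
\nu(u,v)=\frac1{(2\pi)^d}\iint\hat\nu(p-q)\,\overline{\hat u(p)}\,\hat v(q)\,dp\,dq .
$$

Multiply and divide the integrand by $\sqrt{w(p)w(q)}$. By Cauchy–Schwarz,

$$
|\nu(u,v)|\le D(\nu)\,\|u\|_{\varepsilon,\alpha}\|v\|_{\varepsilon,\alpha}.\tag{4}
$$

Since $|\hat\nu|\le\|\nu\|$, we have $D(\nu)\le\kappa\|\nu\|$. So if $\kappa M\le\frac12$, then (4) shows that $m$ and all the $\mu_n$ are small.

Let $m$ and $\mu$ be any two small finite measures, and put $u=R_\varepsilon^mf$ and $v=R_\varepsilon^\mu g$. Test each equation (2) against the solution of the other and subtract:

$$
\big((R_\varepsilon^m-R_\varepsilon^\mu)f,g\big)=(u,g)-(f,v)=(\mu-m)(u,v).
$$

By (4) and (3),

$$
\|R_\varepsilon^m-R_\varepsilon^\mu\|\le\frac4\alpha\,D(\mu-m).\tag{5}
$$

Finally, $|\hat\mu_n-\hat m|\le2M$, and $\hat\mu_n-\hat m\to0$ almost everywhere. Under weak convergence this holds everywhere, since $e^{-ik\cdot x}$ is bounded and continuous. As $1/(w(p)w(q))$ is integrable, dominated convergence gives $D(\mu_n-m)\to0$. $\qquad\blacksquare$

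**Remark.** The proof uses only $w\ge\alpha$ and $1/w\in L^1$. It therefore applies verbatim, in any dimension, to $h(-i\nabla)+\mu$ for any measurable $h:\mathbb R^d\to[0,\infty)$ with $(1+h)^{-1}\in L^1$. In this generality the product theorem is false. For $h(p)=e^{|p|^2}$ and $\hat u(p)=e^{-|p|^2}$, the function $u$ lies in the form domain but $|u|^2$ does not.

## 5. Proof of Theorem B

Since $\eta(\alpha)\le\frac12$ and $\|\cdot\|_{0,\alpha}\le\|\cdot\|_{\varepsilon,\alpha}$, the measure $m$ is small for every $\varepsilon\ge0$.

Fix $\varepsilon>0$ and put $\beta=\varepsilon^{-2}$. For unit vectors $f,g\in L^2$, let $u=R_0^mf$ and $v=R_\varepsilon^mg$. For $\varphi\in H^1$ define

$$
F(\varphi)=(\varphi,f-\alpha u)-m(\varphi,u),\qquad
G(\varphi)=(\varphi,g-\alpha v)-m(\varphi,v).
$$

The equations (2) say that $F(\varphi)=E_{0,0}(\varphi,u)$ for $\varphi\in H^1$, and $G(\varphi)=E_{\varepsilon,0}(\varphi,v)$ for $\varphi\in H^2$.

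*The test function.* Put $y=(1-\varepsilon^2\Delta)^{-1}u\in H^3$ and $z=u-y\in H^1$. Then

$$
(|p|^2+\varepsilon^2|p|^4)\,\hat y=|p|^2\,\hat u=(|p|^2+\beta)\,\hat z.\tag{6}
$$

The first equality gives $G(y)=E_{0,0}(u,v)=\overline{F(v)}$. Thus $G(z)=G(u)-\overline{F(v)}$, and in this difference the terms containing $\alpha$ and $m$ cancel. The second equality in (6) evaluates $F(z)=E_{0,0}(z,u)$. We obtain

$$
G(z)=(u,g)-(f,v)=\big((R_0^m-R_\varepsilon^m)f,g\big),\qquad F(z)=\|z\|_{0,\beta}^2.\tag{7}
$$

*The estimate.* By (3), the functions $f-\alpha u$ and $g-\alpha v$ have $L^2$ norm at most $1$. By (3) and $\eta(\alpha)\le\frac12$, the functions $u$ and $v$ have $L^2(|m|)$ norm at most $\sqrt{2/\alpha}$. Hence, for $\varphi\in H^1$,

$$
|F(\varphi)|,\ |G(\varphi)|\ \le\ \|\varphi\|+\sqrt{2/\alpha}\,\|\varphi\|_{L^2(|m|)}\ \le\ \theta\,\|\varphi\|_{0,\beta},
\qquad\theta:=\varepsilon+\sqrt{2\eta(\beta)/\alpha}.
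$$

The second identity in (7) now gives $\|z\|_{0,\beta}\le\theta$. The first then gives

$$
\big|\big((R_0^m-R_\varepsilon^m)f,g\big)\big|\le\theta^2\le2\varepsilon^2+\frac4\alpha\,\eta(\varepsilon^{-2}).
$$

The right side is independent of $f$ and $g$, and it tends to $0$ by (H). $\qquad\blacksquare$

## 6. Complements

Nothing in this section is needed for the two proofs.

### The error estimates of [1]

For large fixed $\alpha$, Remark 7 of [1] bounds the error in Theorem B by $c\,(\varepsilon^2+\eta(\beta_\varepsilon))$, where
$$\beta_\varepsilon=\frac{1+\sqrt{1-4\varepsilon^2\alpha}}{2\varepsilon^2}\le\varepsilon^{-2}.$$
Since $\eta$ is nonincreasing, our bound implies this one.

Remark 4 of [1] bounds the square of the error in Theorem A by $C_1I_1+C_2I_2$. Here $\nu=m-\mu_n$,

$$
I_1=\iint\Big|\int g_{0,1}(y-a)\,g_{\varepsilon,\alpha}(x-y)\,d\nu(y)\Big|^2da\,dx,
$$

and $g_{\varepsilon,\alpha}$ is the convolution kernel of the multiplier $1/w$. The term $I_2\ge0$ is the same integral with $d|m|(x)$ in place of $dx$. We show that $D(\nu)^2\le CI_1$, so that this estimate holds even with $C_2=0$.

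By symmetry, the integral defining $D(\nu)^2$ is twice the integral over $|q|\le|p|$. On that region $w(p-q)\le16\,w(p)$. Hence

$$
D(\nu)^2\le\frac{32\,\kappa}{(2\pi)^d}\int\frac{|\hat\nu(k)|^2}{w(k)}\,dk .
$$

On the other hand, Plancherel's theorem in $(a,x)$ gives

$$
I_1=\frac1{(2\pi)^{2d}}\iint\frac{|\hat\nu(k)|^2\,dk\,dq}{(1+|k-q|^2)^2\,w(q)^2}
\ \ge\ c\int\frac{|\hat\nu(k)|^2}{w(k)}\,dk,
$$

with $c=c(d,\varepsilon,\alpha)>0$. For the last step, restrict to $|q|\le1$, where the denominator is at most a constant times $w(k)$. The two displays prove the claim.

### Both limits at once

In dimensions two and three, the condition $\kappa M\le\frac12$ forces $\alpha$ to grow as $\varepsilon\downarrow0$. The following statement avoids this.

**Corollary C.** *Let $d\le3$, let $m$ be finite and satisfy* (H), *and fix $\alpha>0$ with $\eta(\alpha)\le\frac14$. For every $\varepsilon>0$ and every finite real measure $\mu$ with $D(\mu-m)\le\frac14$,*

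$$
\|R_\varepsilon^\mu-R_0^m\|\le2\varepsilon^2+\frac4\alpha\Big(\eta(\varepsilon^{-2})+D(\mu-m)\Big).
$$

*Proof.* The measure $m$ is small. By (4) and the two bounds of $\frac14$, so is $\mu=m+(\mu-m)$. Add (5) to the bound of Theorem B. $\qquad\blacksquare$
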